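\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Energy maximizing von K\'arm\'an vortex streets:\\ all core sizes, uniqueness, and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Qin and Woo obtained von K\'arm\'an vortex streets by maximizing the kinetic energy on a cylinder, with vorticity bounded by $\eps^{-2}$ and absolute impulse bounded by $\mu$, for fixed $\mu$ and $\eps\to0$. We study this problem for all $\eps,\mu>0$. Up to absolute constants, $\mu\gtrsim\min\{\eps,\eps^{-2}\}$ is necessary and sufficient for the maximizers to be traveling pairs of patches on opposite sides of the axis. In this range the cores are simply connected for $\eps\le\sqrt{2\pi}$ and are parallel strips for large $\eps$; uniqueness can fail in between. For small $\eps$ we find the exact threshold in $\mu$, above which the maximizer is unique up to symmetries and exactly glide symmetric. Finally, the known conditional stability theorem for these streets becomes false if its support hypothesis is imposed only at the initial time.
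\end{abstract}

\maketitle

\section{Introduction}

Two staggered rows of vortices of opposite signs, translating without change of shape, form a von K\'arm\'an vortex street. One period of an inviscid street lives on the cylinder $\cC=\bbT\times\bbR$, $\bbT=\bbR/2\pi\mathbb Z$, where the vorticity solves
\begin{equation}\label{euler}
\partial_t\om+u\cdot\nabla\om=0,\qquad u=K*\om,\qquad K=\nabla^\perp G,\qquad G(x)=-\frac1{4\pi}\log(2\cosh x_2-2\cos x_1),
\end{equation}
with $\nabla^\perp=(\partial_2,-\partial_1)$. Bounded, compactly supported data generate unique global solutions \cite{BD}. These conserve the \textbf{energy} and the \textbf{impulse}
\[
E[\om]=\frac12\iint G(x-y)\om(x)\om(y)\,dxdy,\qquad I(\om)=\int x_2\om\,dx .
\]
Jeong, Qin and Woo \cite{JQW} recently found streets with small cores as global maximizers of $E$. Here we determine how far their variational principle extends, whether it selects a single street, and whether that street is stable without further hypotheses.

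\subsection{Main results}
Let $\cS_{\mu,\eps}$ be the set of maximizers of $E$ in
\[
\mathcal F_{\mu,\eps}=\Big\{\om:\ \|\om\|_1\le1,\ \|\om\|_\infty\le\eps^{-2},\ \|x_2\om\|_1\le\mu,\ \int\om=0\Big\}.
\]
It is nonempty for all $\mu,\eps>0$ \cite[Proposition 2.9]{JQW}. We call $\om$ \textbf{oriented} if $x_2\om\ge0$ a.e.\ or $x_2\om\le0$ a.e., and \textbf{centered} if $x_2\om\ge0$ and $\int x_2|\om|=0$.

The main theorem of \cite{JQW} (Theorem 1.1, with Proposition 5.9 and the remarks following it) concerns fixed $\mu$ and $\eps<\eps_0(\mu)$. It says that the maximizers are oriented traveling pairs of simply connected patches. After centering and a horizontal translation, they converge to the point vortices at $(0,\mu)$ and $(\pi,-\mu)$ as $\eps\to0$. Cores that are not small are left there for future work. Our first result covers all parameters. To state it, put
\begin{equation}\label{shear}
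\om^\parallel=\eps^{-2}\big(\one_{\{|x_2-\ell|<\sigma/2\}}-\one_{\{|x_2+\ell|<\sigma/2\}}\big),\qquad
\sigma=\min\Big\{\frac{\eps^2}{4\pi},\ \eps\sqrt{\frac{\mu}{2\pi}}\Big\},\quad \ell=\frac{\eps^2\mu}{4\pi\sigma}.
\end{equation}

\begin{theorem}[All core sizes]\label{thm:all}
There are absolute constants $c_*,C_*,\eps_1>0$ such that the following holds for all $\mu,\eps>0$ and $\om\in\cS_{\mu,\eps}$.
\begin{enumerate}
\item[(i)] We have $\om=\eps^{-2}(\one_{\Om_+}-\one_{\Om_-})$ with disjoint open sets $\Om_\pm$. After a horizontal translation, the horizontal slices of $\Om_+$ and $\Om_-$ are arcs centered at $0$ and $\pi$, respectively (possibly empty or full). If $\om$ is oriented, then $\Om_\pm$ are connected, $|I(\om)|=\mu$, and $\om$ is a traveling wave of \eqref{euler} with horizontal speed in $(0,\frac1{8\pi}]$.
\item[(ii)] If $\mu\le c_*\min\{\eps,\eps^{-2}\}$, then $\om$ is not oriented. If
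\begin{equation}\label{range}
\mu\ge C_*\min\{\eps,\eps^{-2}\},
\end{equation}
then $\om$ is oriented and compactly supported, and a vertical translate of $\om$ or $-\om$ is a centered maximizer.
\item[(iii)] Assume \eqref{range}. If $\eps\le\sqrt{2\pi}$, then $\Om_\pm$ are simply connected and have area $\eps^2/2$. If $\eps\ge\eps_1$, then $\om$ is a translate of $\pm\om^\parallel$.
\end{enumerate}
Moreover, for every sufficiently large $\mu$ there is an $\eps$ satisfying \eqref{range} for which $\cS_{\mu,\eps}$ contains both $\om^\parallel$ and a traveling wave that depends on $x_1$.
\end{theorem}

For small cores the threshold in (ii) can be found exactly, and the maximizer can be identified.

\begin{theorem}[Sharp threshold and uniqueness]\label{thm:small}
There is an absolute constant $\eps_0>0$ such that for each $\eps<\eps_0$ there is a number $\mu_*(\eps)=\eps/\sqrt{2\pi}+O(\eps^3)$ with the following properties. If $\mu<\mu_*(\eps)$, no maximizer is oriented. If $\mu\ge\mu_*(\eps)$, every maximizer is oriented and is, up to sign, a translate of one centered maximizer $\om_{\mu,\eps}$, which satisfies
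\[
\om_{\mu,\eps}(x_1+\pi,-x_2)=-\om_{\mu,\eps}(x_1,x_2),\qquad \om_{\mu,\eps}(-x_1,x_2)=\om_{\mu,\eps}(x_1,x_2).
\]
Its cores are strictly convex, with boundaries within $O(\eps^3)$ of the circles of radius $\eps/\sqrt{2\pi}$ about $(0,\mu)$ and $(\pi,-\mu)$. Its speed is $\frac1{8\pi}\tanh\mu+O(\eps^4)$. The errors are uniform in $\mu$.
\end{theorem}

Consider next the initial data
\begin{equation}\label{data}
\theta_0=\eps^{-2}(\one_{A^+}-\one_{A^-}),\qquad A^+\cap A^-=\emptyset,\qquad |A^\pm|=\eps^2/2 .
\end{equation}
By \cite[Theorem 1.3]{JQW}, for $\eps<\eps_0(\mu)$ the set of translates of centered maximizers is stable in this class, with respect to $L^1$ distance plus difference of impulses, \emph{as long as} the support of the solution has vertical diameter at most $c_0(\mu)|\log\eps|$. Theorem \ref{thm:small} turns this into a statement about a single street. The hypothesis on the support cannot be removed.

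\begin{theorem}[Instability without the support condition]\label{thm:inst}
Let $\eps<\eps_0$ and $\mu\ge\mu_*(\eps)$. There are $\eta=\eta(\mu,\eps)>0$ and $R_\mu$, depending only on $\mu$, with the following property. For every $\kappa>0$ there is $\theta_0$ of the form \eqref{data}, supported in $\{|x_2|\le R_\mu\}$ and with $\|\theta_0-\om_{\mu,\eps}\|_1<\kappa$, whose solution satisfies
\[
\inf_{\xi\in\cC}\|\theta(t)-\om_{\mu,\eps}(\cdot-\xi)\|_1\ge\eta\qquad\text{for some }t>0.
\]
\end{theorem}

These data have $|I(\theta_0)-\mu|\le R_\mu\kappa$, and for small $\eps$ they satisfy the support hypothesis at $t=0$.

\begin{remark}
For $\eps\ge\eps_0$ we locate the threshold in $\mu$ only up to constants. We do not prove glide symmetry for $\eps_0\le\eps<\eps_1$, and we do not determine the exact point at which parallel flows take over.
\end{remark}

\subsection{Mathematical literature}
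Streets with small cores were constructed perturbatively by Garc\'ia \cite{Ga} and by Cao--Qin--Zhan--Zou \cite{CQZZ1}. Streets and single rows with large cores were computed in \cite{SSc,SSz}. The closest work to ours is \cite{JQW}, where glide symmetry appears in the limit $\eps\to0$ and uniqueness is not addressed.

For vortex pairs in the half-plane, uniqueness in limiting regimes is proved in \cite{CQZZ2,AJQZ}. Beichman and Denisov \cite{BD} used the energy to prove stability of a single wide strip on the cylinder. For the different problem of maximizing torsion in a cylinder, Liang and Wang \cite{LW} proved rigidity at large volume, and coexistence of optimizers when the global and spectral thresholds differ. The last assertion of Theorem \ref{thm:all} rests on the same principle.

The classical instabilities of point vortex streets (see \cite{Do}) involve perturbations with a longer period than the street. In Theorem \ref{thm:inst} the period is unchanged.

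\subsection{Ideas and difficulties of the proof}
From \cite{JQW} we take the splitting of the Green's function, the Pohozaev identity, and the use of a torsion bound to control the multiplier of the impulse. The linearization of a convex maximization problem goes back to Burton \cite{Bu}, and the concentration estimates to Turkington \cite{Tu}.

The estimates of \cite{JQW} allow errors depending on $\mu$ and absorb them into $|\log\eps|$. To reach all scales we instead cancel the terms linear in $\mu$ exactly. We also use rearrangement on horizontal circles. It bounds the speed at every scale, and a balance of forces then gives connectedness.

Uniqueness follows from a coercivity estimate near the disc, in the spirit of Wan and Pulvirenti \cite{WP}. For instability we detach an area $\delta$ from one core and let a slightly tilted street leave it behind. The two unequal cores then slide past each other at a rate of order $\delta$. This is elementary for point vortices. For patches of fixed size one must show that, for a time of order $1/\delta$, the cores shed much less area than $\delta$. We do so with a corrected approximate solution and a modulated relative energy; see \cite{LSZ} for a modulated functional used to prove stability of the Lamb dipole.

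\subsection{Organization of the paper}
Standard tools are collected in \S\ref{sec:pre}. Theorem \ref{thm:all} is proved in \S\S\ref{sec:var}--\ref{sec:large}, Theorem \ref{thm:small} in \S\ref{sec:uniq}, and Theorem \ref{thm:inst} in \S\ref{sec:inst}.

\section{Preliminaries}\label{sec:pre}

From now on all vorticities are multiplied by $\eps^2$, which only rescales time. With
\[
A=\eps^2/2,\qquad P=\eps^2\mu=2A\mu,\qquad r=\sqrt{A/\pi},
\]
the constraints become $|\om|\le1$, $\int\om=0$, $\|\om\|_1\le2A$ and $\|x_2\om\|_1\le P$. A \emph{maximizer} always refers to this class. We write $\psi=G*\om$, $u=\nabla^\perp\psi$ and $\psi_\pm=G*\om_\pm$.

\subsection{Basic estimates}
We have
\begin{equation}\label{GH}
G=H-\frac{|x_2|}{4\pi},\qquad H=\frac1{2\pi}\sum_{n\ge1}\frac{e^{-n|x_2|}\cos nx_1}{n},\qquad
-\frac{e^{-|x_2|}}{2\pi}\le H\le\frac1{2\pi}\log_+\frac1{|x|}+C .
\end{equation}
Also $H\in L^1\cap L^2$, $\nabla H\in L^1$ and $x_2\partial_2H\in L^1\cap L^\infty$. If $|f|\le2$, then $\|K*f\|_\infty\le C(\|f\|_1^{1/2}+\|f\|_1)$. For $\zeta=x_1+ix_2$ with $|\zeta|<2\pi$,
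\begin{equation}\label{GN}
G=N+R,\qquad N=-\frac1{2\pi}\log|x|,\qquad R=-\frac1{2\pi}\operatorname{Re}\log\frac{\sin(\zeta/2)}{\zeta/2}=\frac1{2\pi}\operatorname{Re}\Big(\frac{\zeta^2}{24}+\cdots\Big).
\end{equation}
The last series is even and has nonnegative coefficients. We write $E_N$ for the energy with kernel $N$, and $B_L$ for the disc of radius $L$ about the origin.

For admissible $\om$, the function $\psi$ is bounded and $E[\om]=\frac12\|\nabla\psi\|_2^2\ge0$ \cite[Lemmas 2.7, 2.8]{JQW}. A bar denotes the average over $x_1$. Then $\psi-\bar\psi=H*\om$, and the mean flow $U(\tau)=\bar\psi'(\tau)=\frac1{2\pi}\int_{\{x_2>\tau\}}\om$ satisfies
\begin{equation}\label{U}
U'=-\bar\om,\qquad |U|\le\frac{\|\om\|_1}{4\pi},\qquad\int|U|\le\frac P{2\pi},\qquad
E_0[\om]:=-\frac1{8\pi}\iint|x_2-y_2|\om(x)\om(y)=\pi\int U^2 .
\end{equation}

\subsection{Rearrangement inequalities}
We use three classical facts.

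\textbf{(R1)} Let $k$ be bounded and even on $\bbT$, and strictly decreasing on $[0,\pi]$. Among sets $S,S'\subset\bbT$ with given measures in $(0,2\pi)$, the integral $\iint_{S\times S'}k(x-y)$ is maximal exactly for concentric arcs \cite{BT,BS}. Averaging over rotations shows that the mean of $k(x-y)$ over concentric arcs is at least $\bar k$. Likewise, over arcs with antipodal centers it is at most $\bar k$. If $S$ is an arc centered at $0$, then $k*\one_S$ is even and nonincreasing on $[0,\pi]$.

\textbf{(R2)} (Saint-Venant's inequality.) If $0\le\varphi\in H^1(\cC)$ and $|\{\varphi>0\}|\le a$, then
\[
\int\varphi\le S_a\,a\,\|\nabla\varphi\|_2,\qquad S_a^2=\frac1{8\pi}\max\Big\{1,\frac a{4\pi}\Big\}.
\]
This follows by symmetrization \cite{Ta} from the isoperimetric inequality $\operatorname{Per}(D)^2\ge\min\{4\pi|D|,16\pi^2\}$ on $\cC$. In $\bbR^2$ it holds with $S_a^2=1/8\pi$, and equality with $\varphi\ne0$ forces $\{\varphi>0\}$ to be a disc up to a null set.

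\textbf{(R3)} Among compactly supported $f$ on $\bbR^2$ with $0\le f\le1$ and $\int f=\pi$, the energy $E_N[f]$ is maximal exactly at the indicators of unit discs. This is the strict Riesz inequality together with the bathtub principle \cite{LL}.

\section{Variational problem at all scales}\label{sec:var}

The three statements of this section hold for all $A,P>0$. Together they prove Theorem \ref{thm:all}(i).

\subsection{Euler--Lagrange equation and Pohozaev identity}

\begin{proposition}\label{prop:EL}
For every maximizer there are $W\ge0$ and $\gamma_\pm$, with $\gamma:=(\gamma_++\gamma_-)/2\ge0$, such that
\[
\om=\one_{\Om_+}-\one_{\Om_-},\qquad \Om_\pm=\{\Psi_\pm>0\},\qquad\Psi_\pm=\pm\psi-W|x_2|-\gamma_\pm .
\]
Put $a=|\Om_+|=|\Om_-|$ and $\cT=\int(\Psi_+)_++\int(\Psi_-)_+$. Then $\gamma(A-a)=W(P-\|x_2\om\|_1)=0$, and
\begin{align}
2E[\om]&=WP+2a\gamma+\cT,\label{id1}\\
WP&=\cT+E_0[\om]+O(\min\{a,a^2\}).\label{id2}
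\end{align}
\end{proposition}

\begin{proof}
For admissible $\theta$ we have $E[\theta]=E[\om]+\int\psi(\theta-\om)+E[\theta-\om]$, and the last term is nonnegative. So $\om$ maximizes $\int\psi\theta$. This is a convex program on $\{|\theta|\le1,\ (1+|x_2|)\theta\in L^1\}$. Its two inequality constraints are strict at $\theta=0$, and $0$ is interior to the range of $\int\theta$. The multiplier theorem gives $W,\gamma\ge0$ satisfying the stated slackness conditions, and $b\in\bbR$, such that $\om(x)$ maximizes
\[
[-1,1]\ni s\mapsto(\psi(x)-b)s-(W|x_2|+\gamma)|s|
\]
for a.e.\ $x$. Set $\gamma_\pm=\gamma\pm b$. This determines $\om$ off the sets $\{\Psi_\pm=0\}$. On these sets $\om=-\Delta\psi=0$ a.e., since $\psi\in W^{2,2}_{\rm loc}$.

Integrating $\Psi_\pm$ over $\Om_\pm$ gives \eqref{id1}. Multiplying $\partial_2(\Psi_\pm)_+=\om_\pm(\pm\partial_2\psi-W\sgn x_2)$ by $x_2$ and integrating gives
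\[
WP-\cT=\int x_2\om\,\partial_2\psi=\frac12\iint(x_2-y_2)\,\partial_2G(x-y)\,\om(x)\om(y).
\]
Now \eqref{id2} follows from \eqref{GH} and $x_2\partial_2H\in L^1\cap L^\infty$.
\end{proof}

\subsection{Symmetry, speed, and connectedness}

\begin{lemma}[Staggering]\label{lem:stag}
After a horizontal translation, the slices of $\Om_+$ and $\Om_-$ are arcs centered at $0$ and $\pi$. The functions $\psi_+$ and $-\psi_-$ are even in $x_1$ and nonincreasing for $x_1\in[0,\pi]$.
\end{lemma}

\begin{proof}
Replace the slices by arcs of the same lengths with these centers. They stay disjoint, so the constraints are unchanged. For $h\ne0$, both $G(\cdot,h)$ and $-G(\cdot+\pi,h)$ are kernels as in (R1). Hence no pair of slices loses energy, and by maximality almost every pair is a case of equality. Thus almost all slices already had the stated form, up to one common rotation. The monotonicity of $\pm\psi_\pm$ follows from (R1), and then the formula for $\Om_\pm$ gives the claim for every slice.
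\end{proof}

We always make this translation. If the set $D$ lies above the set $D'$, let
\[
F(D,D')=-\iint_{D\times D'}\partial_2G(x-y)\,dxdy,\qquad -\partial_2G(x)=\frac1{4\pi}\frac{\sinh x_2}{\cosh x_2-\cos x_1}.
\]
For $x_2>0$ the last kernel is positive, is as in (R1), and has mean $1/4\pi$.

\begin{lemma}[Oriented maximizers]\label{lem:or}
If a maximizer satisfies $x_2\om\ge0$, then it travels with velocity $(W,0)$, where $W=F(\Om_+,\Om_-)/a\in(0,a/4\pi]$. Moreover $I(\om)=P$, and $\Om_\pm$ are connected.
\end{lemma}

\begin{proof}
The open sets $\Om_\pm$ lie in $\{\pm x_2>0\}$. Hence $\om(u-We_1)=\nabla^\perp\big((\Psi_+)_++(\Psi_-)_+\big)$ is divergence free, which is the traveling wave equation. Since $\nabla G$ is odd,
\[
0=\int\partial_2(\Psi_+)_+=F(\Om_+,\Om_-)-Wa .
\]
By (R1), $0<W\le a/4\pi$. In particular $I(\om)=\|x_2\om\|_1=P$.

Suppose $\Om_+$ is disconnected. By Lemma \ref{lem:stag}, a horizontal circle disjoint from $\Om_+$ splits it into an upper part $D_1$ and a lower part $D_2$, of areas $a_1,a_2>0$. Integrating $\partial_2(\Psi_+)_+$ over each part and using (R1),
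\[
Wa_1=F(D_1,\Om_-)-F(D_1,D_2)\le\frac{a_1(a-a_2)}{4\pi},\qquad
Wa_2=F(D_2,\Om_-)+F(D_1,D_2)>\frac{a_1a_2}{4\pi}.
\]
These say $W\le a_1/4\pi<W$, which is absurd. The same argument applies to $\Om_-$.
\end{proof}

\section{Quantitative estimates}\label{sec:quant}

This section contains a necessary condition for orientation and, for bounded $A$, a matching sufficient condition.

\begin{proposition}\label{prop:nec}
There is an absolute $c>0$ such that $P\ge c\min\{A^{3/2},1\}$ whenever some maximizer is oriented.
\end{proposition}

\begin{proposition}\label{prop:suf}
For each $A_1$ there is $k_1$ such that, if $A\le A_1$ and $P\ge k_1A^{3/2}$, then every maximizer is oriented and has $a=A$. A vertical translate of $\om$ or $-\om$ is a centered maximizer with $\Om_\pm\subset\{|x_2\mp\mu|\le\mu/2\}$.
\end{proposition}

\subsection{An obstruction at small impulse}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
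Suppose that $x_2\om\ge0$ and $P\le\eta^3\min\{A^{3/2},1\}$ with $\eta$ small. Since $|\om|\le1$, we have $a^2\le2\pi P$, and so $\|\nabla\psi\|_\infty\le C\sqrt a$. As $\Psi_\pm\le0$ on the axis, $\Psi_\pm\le C\sqrt a|x_2|$. Together with Lemma \ref{lem:or} this gives
\[
\cT+WP\le C\sqrt a\,P .
\]
The function $\cos x_1\,\one_{\{|x_2|<s\}}$ with $s=\min\{A/4,\sqrt P/2\}$ is admissible. By \eqref{GH} its energy is at least $cs^2$. Thus $E[\om]\ge c\min\{A^2,P\}$, while $\sqrt aP/\min\{A^2,P\}\to0$ as $\eta\to0$. By \eqref{id1}, $2a\gamma\ge c\min\{A^2,P\}\ge ca^2$. Hence
\begin{equation}\label{thin}
\gamma\ge ca,\qquad a=A,\qquad \cT\le C\eta^3a^2 .
\end{equation}

Let $h=\eta\sqrt a$. The part of $\Om_\pm$ outside $\{|x_2|\le h\}$ has area at most $P/h\le\eta^2a$. No vertical segment in $\{|x_2|\le h\}$ meets both cores, since otherwise $2\gamma\le2h\|\nabla\psi\|_\infty\le C\eta a$. So the projections of $\Om_\pm\cap\{|x_2|\le h\}$ to $\bbT$ are disjoint arcs. By symmetry we may assume that the one for $\Om_+$ lies in $\{|x_1|\le\pi/2\}$. The integral of $\cos x_1$ over any arc centered at $0$ is nonnegative, so
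\[
\int_{\Om_+}\cos x_1\ge\frac2\pi(1-\eta^2)a .
\]
Integrate by parts, drop the contribution of $\psi_-$ using Lemma \ref{lem:stag}, and symmetrize:
\[
\cT\ge\int(\Psi_+)_+\cos x_1=-\int_{\Om_+}\sin x_1\,\partial_1\psi\ge-\int_{\Om_+}\sin x_1\,\partial_1\psi_+
=\frac1{8\pi}\iint_{\Om_+^2}(\cos x_1+\cos y_1)\,q(x-y).
\]
Here $q=(1-\cos x_1)/(\cosh x_2-\cos x_1)\in[0,1]$. Since $\int_\bbT(1-q)\,dx_1=2\pi\tanh(|x_2|/2)\le\pi|x_2|$, we have $\iint_{\Om_+^2}(1-q)\le2\eta^2a^2+\pi ah^2\le C\eta^2a^2$. Therefore $\cT\ge ca^2$, contradicting \eqref{thin}.
\end{proof}

\subsection{Localization of patches, uniformly in the impulse}

\begin{lemma}[Core size]\label{lem:core}
Let $A\le A_1$ and $P\ge kA^{3/2}$, and let $\om$ be a maximizer. Assume that $\om$ is oriented or that $k\ge4S_{A_1}$. There is $C_1=C_1(A_1,k)$ such that, if $A\le1/C_1$ or $\mu\ge C_1$, then
\[
a=A,\qquad\diam\Om_\pm\le C_1\sqrt A .
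\]
In the first case $\dist(\Om_+,\Om_-)\ge1/C_1$. In the second case one core lies above the other.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $A_1$ and $k$, and $C_1$ is chosen last.

\textbf{Step 1: $\cT\le CA^2$.} Let $\varphi=(\Psi_\pm)_+$ and $S=S_{A_1}$. Testing $-\Delta\Psi_\pm=\pm\om+2W\delta_{\{x_2=0\}}$ with $\varphi$ gives
\[
\|\nabla\varphi\|_2^2=\int\varphi+2W\int_\bbT\varphi(x_1,0)\,dx_1\le\int\varphi+W\|\partial_2\varphi\|_1\le(Sa+W\sqrt a)\|\nabla\varphi\|_2 .
\]
By (R2), $\cT\le2S^2A^2+2SWA^{3/2}$, so it suffices to show $W\le C\sqrt A$. For oriented $\om$ this is Lemma \ref{lem:or}. If $k\ge4S$, then \eqref{id2} and \eqref{U} give $WP\le WP/2+AP/4\pi+CA^2$, with the same conclusion.

\textbf{Step 2: Energy comparison.} Let $\Lambda=\frac1{4\pi}\log\frac1A+C$, with $C$ so large that $\Lambda\ge1$ and $H*\one_D\le A\Lambda$ whenever $|D|\le A$. Take two rectangles of area $A$ and height $\max\{k\sqrt A,A/2\pi\}\le2\mu$, centered at $(0,\mu)$ and $(\pi,-\mu)$. They form an admissible pair and have diameter at most $C\sqrt A$. By (R1) their interaction contributes at least $AP/4\pi$ to the energy. Hence
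\begin{equation}\label{low}
E[\om]\ge\frac{AP}{4\pi}+A^2\Lambda-CA^2 .
\end{equation}
Let $h_{ij}$ and $d_{ij}$ be the integrals of $H(x-y)$ and $|x_2-y_2|$ over $\Om_i\times\Om_j$. Then
\[
E[\om]=\frac{h_{++}+h_{--}}2-h_{+-}+E_0,\qquad E_0=\frac1{4\pi}\Big(d_{+-}-\frac{d_{++}+d_{--}}2\Big),
\]
and
\begin{equation}\label{tight}
h_{\pm\pm}\le aA\Lambda,\qquad h_{+-}\ge-CA^2,\qquad d_{\pm\pm}\ge0,\qquad d_{+-}\le aP .
\end{equation}
By \eqref{low}, each inequality in \eqref{tight} is an equality up to $O(A^2)$. So \eqref{id2} gives $WP=aP/4\pi+O(A^2)$. Then \eqref{id1} gives $2a\gamma\ge A^2(\mu/2\pi+2\Lambda-C)>0$. Thus
\begin{equation}\label{W}
a=A,\qquad |W-A/4\pi|\le CA/\mu .
\end{equation}

\textbf{Step 3: A pointwise inequality.} Let $m_\pm$ be the mean of $|y_2|$ over $\Om_\pm$, so that $m_++m_-\le2\mu$. For $x\in\Om_+$ let $d(x)$ be the mean of $|x_2-y_2|$ over $y\in\Om_+$. By \eqref{GH} and Step 2,
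\[
\psi(x)\le H*\om_+(x)+\frac A{4\pi}\big(|x_2|+m_--d(x)\big)+CA,\qquad
\frac1A\int_{\Om_+}\psi\ge A\Lambda+\frac A{4\pi}(m_++m_-)-CA .
\]
Now $\Psi_+(x)>0$, while the mean of $\Psi_+$ over $\Om_+$ is at most $CA$. Subtracting,
\[
A\Lambda-H*\om_+(x)+\frac A{4\pi}d(x)\le\Big(\frac A{4\pi}-W\Big)(|x_2|-m_+)+CA .
\]
If $W\le A/4\pi$, use $|x_2|-m_+\le d(x)$. Otherwise use $|x_2|-m_+\ge-2\mu$ and \eqref{W}. In both cases
\begin{equation}\label{point}
\big(A\Lambda-H*\om_+(x)\big)+\min\{W,A/4\pi\}\,d(x)\le CA,
\end{equation}
and both terms on the left are nonnegative. The same holds for $\Om_-$.

\textbf{Step 4: Conclusion.} Let $A$ be small. By \eqref{point} and \eqref{GH},
\[
\int_{\Om_+}\log\frac{\sqrt A}{\min\{|x-y|,1\}}\,dy\ge-CA\qquad(x\in\Om_+).
\]
The positive part of the integrand contributes at most $CA$. So for a large constant $L$, more than half of $\Om_+$ lies within $L\sqrt A$ of $x$. Any two such discs meet, whence $\diam\Om_+\le2L\sqrt A$, and likewise for $\Om_-$. Since $h_{+-}\le CA^2$ and $H\to\infty$ at the origin, the distance between the cores is bounded below.

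Let $\mu$ be large. Then $W\ge A/8\pi$, so $d(x)\le C$ and $\diam\Om_\pm\le C$. This is the required bound when $A$ is not small. As $d_{+-}\ge A^2(2\mu-C)$, one core lies above the other.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suf}]
Use Lemma \ref{lem:core} with $k=4S_{A_1}$. We have $\mu\ge k_1\sqrt A/2$. So for large $k_1$, either $\mu\ge C_1$ or $A$ is as small as we wish. In either case $a=A$ and $\diam\Om_\pm\le\mu/4$.

We claim that every vertical translate of $\om$ has absolute impulse at least $P$. If not, replace $\om$ by a translate with $\|x_2\om\|_1<P$, which is again a maximizer. Then $g(\xi)=E[\om_+(\cdot-\xi)-\om_-]$ has a local maximum at $\xi=0$. If one core lies above the other, this is impossible, because $F>0$ gives $\partial_2g(0)\ne0$. Otherwise $A$ is small. Then $g$ is harmonic and unbounded outside a closed disc of radius $2C_1\sqrt A$ that does not contain $0$. This contradicts the maximum principle and proves the claim.

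Let $h$ be the vertical distance between the centroids. Placing the axis through one centroid gives $2A\mu\le A(h+\mu/2)$. So a horizontal circle separates the cores. Placing the axis there gives $Ah=|I(\om)|\ge P\ge\|x_2\om\|_1$. Hence $\om$ is oriented and $h=2\mu$. It remains to move the centroids to the heights $\pm\mu$.
\end{proof}

\section{Large-scale streets and parallel flows}\label{sec:large}

We now describe the shape of the maximizers and finish the proof of Theorem \ref{thm:all}.

\subsection{Simply connected vortex cores}

\begin{proposition}\label{prop:sc}
If $A\le\pi$ and $P/A^{3/2}$ exceeds an absolute constant, then $\Om_\pm$ are simply connected.
\end{proposition}

\begin{proof}
Center $\om$ as in Proposition \ref{prop:suf}. By Lemmas \ref{lem:stag} and \ref{lem:or}, it suffices to show that $\Om_+$ contains no circle $\bbT\times\{\tau\}$. By (R1) and \eqref{GH},
\[
E[\om]=E[\om_+]+E[\om_-]+\frac{AP}{4\pi}+X,\qquad 0\le X:=-h_{+-}\le\frac{A^2}{2\pi}e^{-\mu}.
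\]
Since $R$ is harmonic, a disc of radius $r\le1$ has energy $E_r=\frac{A^2}{4\pi}(\log\frac1r+\frac14)$. Compare $\om$ with two staggered discs, and with the pair formed by $\Om_-$ and its glide reflection. This gives $E[\om_+]+E[\om_-]+X\ge2E_r$ and $E[\om_+]+X\ge E[\om_-]$. Hence $E[\om_+]\ge E_r-X$.

Suppose $\bbT\times\{\tau\}\subset\Om_+$, so that $\bar\Psi_+(\tau)>0$. Let $d$ be the mean of $|y_2-\tau|$ over $\Om_+$. Then $d\ge|\tau-\mu|$, and $d\ge A/8\pi$ because slices have length at most $2\pi$. In the upper half-cylinder,
\[
\Psi_+=\psi_+-H*\om_-+\Big(\frac A{4\pi}-W\Big)x_2+\text{const}.
\]
Also $\int(\Psi_+)_+=\|\nabla(\Psi_+)_+\|_2^2$, so $\int(\Psi_+)_+\le A^2/8\pi$ by (R2). Using $W\le A/4\pi$ we get
\[
\frac{A^2}{8\pi}>\int_{\Om_+}\Psi_+-A\bar\Psi_+(\tau)=2E[\om_+]+X+\frac{A^2d}{4\pi}-A\Big(\frac A{4\pi}-W\Big)(\tau-\mu)\ge2E_r-X+WAd .
\]
The formula for $W$ in Lemma \ref{lem:or} gives $W\ge\frac A{4\pi}\tanh\frac\mu2$. Therefore
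\[
\log\frac1r+\frac{r^2}{16}\tanh\frac\mu2<e^{-\mu}.
\]
This is false for $r\le1/e$. It is also false for $1/e\le r\le1$, since $\mu$ is then large.
\end{proof}

\subsection{Emergence of parallel flows}
Put $p=P/2\pi$, so that $\sigma=\min\{A/2\pi,\sqrt p\}$ in \eqref{shear}. The flow $\om^\parallel$ is admissible, and its mean flow is a trapezoid of height $\sigma$ and area $p$. Thus $E[\om^\parallel]=\pi(\sigma p-\sigma^3/3)$.

\begin{proposition}\label{prop:shear}
A maximizer independent of $x_1$ is a translate of $\pm\om^\parallel$ and is oriented. If $\sigma$ is at least an absolute constant $\sigma_1$, then every maximizer is independent of $x_1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The mean flow.} After a change of sign, $m:=\max|U|=U(\tau_0)$. From $a\le A$ and $a^2\le2\pi P$ we get $a\le2\pi\sigma$. Hence $m\le\sigma$ and $\int|U'|\le2\sigma$; also $|U'|\le1$. Write $\int U^2=m\int|U|-\int|U|(m-|U|)$ and note that $\int|U|(m-|U|)|U'|\ge m^3/3$. Since $p\ge\sigma^2$,
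\begin{equation}\label{def}
\sigma p-\frac{\sigma^3}3-\int U^2\ge\frac{2\sigma}3(\sigma-m)^2+m\Big(p-\int|U|\Big)+\int|U|(m-|U|)(1-|U'|).
\end{equation}
The three terms on the right are nonnegative. By maximality, the left side is at most $\frac1{2\pi}\int\om\,H*\om\le C\sigma$.

If $\om$ is independent of $x_1$, then $H*\om=0$ and all three terms vanish. Since $\int|U'|\le2\sigma=2m$, the function $U$ is monotone on each side of $\tau_0$, so it is the trapezoid. Also $I(\om)=2\pi\int U=P$, so $\om$ is oriented. This proves the first assertion.

Now let $\sigma$ be large. By \eqref{def}, $\sigma-m\le C$, and hence
\begin{equation}\label{mono}
\int_{\tau_0}^\infty(U')_++\int_{-\infty}^{\tau_0}(U')_-\le C,\qquad U\ge-C .
\end{equation}
Identities \eqref{id1} and \eqref{id2} give $E_0-C\sigma\le WP\le\frac32E_0+C\sigma$. As $\frac23\pi\sigma p-C\sigma\le E_0\le\pi\sigma p$, we obtain
\begin{equation}\label{Wbig}
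0.3\,\sigma\le W\le0.76\,\sigma .
\end{equation}

\textbf{Step 2: Two full bands.} To the right of $\tau_0$, let $\alpha$ be the first point where $U=0.9\sigma$ and $\beta$ the last point where $U=0.1\sigma$. By \eqref{mono}, $U(m-U)\ge c\sigma^2$ on $[\alpha,\beta]$. So \eqref{def} and \eqref{mono} give $\int_\alpha^\beta(1+U')\le C$. Thus $U(\tau)=0.9\sigma-(\tau-\alpha)+O(1)$ on $[\alpha,\beta]$. Moreover, $\Om_+$ meets circles at heights $\alpha',\beta'\in[\alpha,\beta]$ within $O(1)$ of $\alpha,\beta$.

Since $|\Psi_+-\bar\Psi_+|\le C$, we have $\bar\Psi_+\ge-C$ at $\alpha'$ and $\beta'$. On $[\alpha,\beta]$, the function $\bar\Psi_++\tau^2/2$ is within $C\sigma$ of a concave function. Therefore
\[
\bar\Psi_+(\tau)\ge\tfrac12(\tau-\alpha')(\beta'-\tau)-C\sigma\qquad(\alpha'\le\tau\le\beta').
\]
So $\Om_+$ contains the whole band over $J_+=[\alpha+\sigma/20,\beta-\sigma/20]$. In the same way, $\Om_-$ contains the band over the corresponding interval $J_-$ to the left of $\tau_0$.

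\textbf{Step 3: Rigidity.} Between $J_-$ and $J_+$ we have $U\ge0.85\sigma-C$, and beyond them $|U|\le0.15\sigma+C$. Recall \eqref{Wbig} and $|\partial_2\psi-U|\le C$. Over each of the at most four components of $\bbR\setminus(J_+\cup J_-\cup\{0\})$, the derivative $\partial_2\Psi_\pm=\pm\partial_2\psi-W\sgn x_2$ therefore has a fixed sign and modulus at least $\sigma/20$.

For $h\in\bbT$ let $\rho=\om(\cdot+he_1)-\om$ and $w=\psi(\cdot+he_1)-\psi=H*\rho$. The function $\rho$ vanishes on the two bands. Elsewhere it vanishes unless $|\Psi_+|\le\|w\|_\infty$ or $|\Psi_-|\le\|w\|_\infty$. So $\int|\rho|\,dx_2\le C\|w\|_\infty/\sigma$ for every $x_1$. Since $\sup_{x_2}|H(x_1,x_2)|$ is integrable on $\bbT$, we get $\|w\|_\infty\le C\|w\|_\infty/\sigma$. Thus $w=0$.
\end{proof}

\subsection{Coexistence}
Take $\sigma_1>4/3$ and fix $A_1=2\pi\sigma_1$.

\begin{proposition}\label{prop:co}
For every sufficiently large $\mu$ there is $A\in(8\pi/3,A_1]$ for which $\om^\parallel$ and some vorticity depending on $x_1$ are both maximizers.
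\end{proposition}

\begin{proof}
For large $\mu$ and $A\le A_1$, Proposition \ref{prop:suf} applies and $\sigma=A/2\pi$. Also $E[\om^\parallel]=\frac{AP}{4\pi}-\frac{A^2}{2\pi}\cdot\frac\sigma6$.

\textbf{Step 1: $\om^\parallel$ is not a maximizer at $\sigma=4/3$.} Here $r^2=8/3$. Take the ellipse with horizontal and vertical semi-axes $re^{s}$ and $re^{-s}$, where $s=1/5$. Its logarithmic energy is $\frac{A^2}{4\pi}(\frac14-\log(r\cosh s))$. Its complex moments are nonnegative, and the mean of $(\zeta-\zeta')^2$ over pairs of its points is $r^2\sinh2s$. By \eqref{GN} and (R1), two staggered copies at heights $\pm\mu$ have energy at least
\[
\frac{AP}{4\pi}+\frac{A^2}{2\pi}\Big(\frac14-\log(r\cosh s)+\frac{r^2\sinh2s}{24}\Big).
\]
The bracket exceeds $0.25-0.511+0.045=-0.216>-2/9=-\sigma/6$.

\textbf{Step 2: The first transition.} The maximal energy is continuous in $(A,P)$. Indeed it is monotone, and multiplication by $\lambda<1$ maps the class for $(A,P)$ into the class for $(\lambda A,\lambda P)$. So there is a least $\sigma\in(4/3,\sigma_1]$ at which $\om^\parallel$ is a maximizer. Take centered maximizers $\om_n$ for parameters increasing to this value. They depend on $x_1$, by Proposition \ref{prop:shear}. Their supports are uniformly bounded. Along a subsequence they converge weakly-$*$ to a centered maximizer $\om$, and $\psi_n\to\psi$ in $C^1_{\rm loc}$. It suffices to exclude $\om=\om^\parallel$.

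If $\om=\om^\parallel$, then $W_n\to\sigma/2$ by Lemma \ref{lem:or}. The constants $\gamma_{\pm,n}$ are bounded, and we may assume that they converge. The limit of $\Psi_{\pm,n}$ is nonnegative on the corresponding strip and nonpositive off it. In $\{\pm x_2>0\}$ it therefore vanishes exactly on the two edges, where its vertical derivative has modulus $\sigma/2$. So the core boundaries of $\om_n$ are four $C^1$ graphs, converging uniformly to the four edges $x_2=\tau_k$.

Let $w_n=\partial_1\psi_n=H*\partial_1\om_n$. The measure $\partial_1\om_n$ equals $w_n|\partial_2\Psi_{\pm,n}|^{-1}dx_1$ on the graphs. Hence the four traces of $w_n$ form a nonzero fixed point of an integral operator on $L^2(\bbT)^4$. The kernels are dominated by $C(1+|\log|x_1-y_1||)$, so the operators converge in Hilbert--Schmidt norm. The limit annihilates constants and acts on the Fourier mode $\nu\ne0$ by the matrix $\big(e^{-|\nu||\tau_k-\tau_l|}/(\sigma|\nu|)\big)_{k,l}$. Its norm is at most $(1+e^{-\sigma}+2e^{-\mu})/\sigma$. This is less than $1$ for $\sigma\ge4/3$ and large $\mu$, a contradiction.
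\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (i) was proved in \S\ref{sec:var}. The ratio $P/\min\{A^{3/2},1\}$ is comparable to $\mu/\min\{\eps,\eps^{-2}\}$, so Proposition \ref{prop:nec} gives the first half of (ii). Assume \eqref{range} with $C_*$ large. If $A\le A_1$, Proposition \ref{prop:suf} applies. If $A\ge A_1$, then $\sigma\ge\sigma_1$ and Proposition \ref{prop:shear} applies. This proves (ii), and with Proposition \ref{prop:sc} it proves (iii) for $\eps_1=\sqrt{2A_1}$. The last assertion is Proposition \ref{prop:co}.
\end{proof}

\section{Uniqueness and the sharp threshold}\label{sec:uniq}

From now on $r$ is smaller than an absolute constant. We construct a street for each relative position of the cores and compare maximizers with it. The index $j$ takes the values $\pm$, and $s_\pm=\pm1$.

\subsection{Streets with prescribed relative position}
Let $\vartheta$ be the polar angle and $D(f)=\{y:|y|^2<1+2f(\vartheta)\}$. Consider $\om=\one_{\Om_+}-\one_{\Om_-}$, where
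\[
\Om_j=X_j+rD(f_j),\qquad z=X_+-X_-\in\mathcal Z:=\{z\in\cC:|z_1-\pi|\le1\}.
\]

\begin{lemma}\label{lem:ift}
For $z\in\mathcal Z$ and small $\alpha_j\in\bbR$, $g_j\in C^{4,1/2}(\bbT)$, there are $f_j\in C^{4,1/2}(\bbT)$ and affine functions $\lambda_j$, defined near $\Om_j$, such that
\[
|\Om_j|=r^2(\pi+\alpha_j),\qquad\int_{\Om_j}(x-X_j)\,dx=0,\qquad s_jr^{-2}(\psi-\lambda_j)=g_j(\vartheta)\ \text{ on }\partial\Om_j .
\]
The solution is smooth in $(z,\alpha,g)$. It is unique among $f$ in a $C^{1,1/2}$ neighborhood of $0$ that is independent of $r$ and $z$. If $\alpha=g=0$, then $f,\partial_zf=O(r^2)$ uniformly in $z$.
\end{lemma}

\begin{proof}
Up to a constant,
\begin{equation}\label{resc}
s_jr^{-2}\psi(X_j+ry)=N*\one_{D(f_j)}(y)+\int_{D(f_j)}R(r(y-y'))\,dy'-\int_{D(f_{-j})}G(s_jz+r(y-y'))\,dy' .
\end{equation}
Absorb the first order Taylor polynomials of the last two kernels into $\lambda_j$. What remains of these kernels is $O(r^2)$ with all derivatives, uniformly in $z\in\mathcal Z$.

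By the divergence theorem,
\[
N*\one_D(y)=\frac{|D|}{4\pi}+\frac12\int_{\partial D}N(y-y')\,(y'-y)\cdot n\,ds(y').
\]
The boundary trace of a single layer potential, as an element of $C^{m,1/2}$, depends analytically on the $C^{m,1/2}$ parametrization and the $C^{m-1,1/2}$ density, for $m\ge1$ \cite{LR}. So our equations are smooth in these spaces.

For $r=0$ and $\alpha=g=0$, they are solved by $f_j=0$ with zero affine part. The linearization of the boundary value of $N*\one_{D(f)}$ multiplies the Fourier mode $n\ne0$ by $\frac1{2|n|}-\frac12$, and the mode $0$ by $-\frac12$. The constraints determine the modes $0,\pm1$ of $f_j$, and the affine functions supply these modes in the range. Thus the linearized system is an injective compact perturbation of an isomorphism, hence invertible. Apply the implicit function theorem with $m=1$ and $m=4$. The rescaled affine parts are automatically small when $f$ is small.
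\end{proof}

Let $\om^z$ be the pair with $\alpha=g=0$. Its cores are strictly convex. By uniqueness $D(f_-)=-D(f_+)$, and the family is equivariant under reflection of either coordinate. For $z_1=\pi$ the cores are therefore even in $x_1$ and are glide reflections of each other. Put
\[
J[\theta]=-\iint K(x-y)\,\theta_+(x)\,\theta_-(y)\,dxdy=\int\theta_+\,K*\theta=\int\theta_-\,K*\theta .
\]
Integrating $\nabla^\perp(\psi-\lambda_j)$ over $\Om_j$ gives $\nabla^\perp\lambda_\pm=J[\om^z]/A=:V(z)$. So $\om^z$ travels with velocity $V(z)$.

The kernel $K$ is harmonic near $\mathcal Z$, and its derivatives there are $O(e^{-|z_2|})$. The functions $\one_{D(f_j)}-\one_{B_1}$ have zero mass and zero first moments. Hence
\begin{equation}\label{V}
V(z)=-AK(z)+O(Ar^4e^{-|z_2|}),
\end{equation}
and the same holds for first derivatives in $z$. Now $-K(\pi,h)=(\frac1{4\pi}\tanh\frac h2,0)$, and $V_1(\pi,h)$ is odd in $h$. Using the derivative estimate for $h\le1$ and \eqref{V} for $h\ge1$, we get $V_1(\pi,h)\ge cA\tanh\frac h2$ for $h>0$. Since $\psi=\lambda_j$ on $\partial\Om_j$,
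\begin{equation}\label{incr}
\frac d{dh}E[\om^{(\pi,h)}]=A\,\partial_2\lambda_+=AV_1(\pi,h)>0\qquad(h>0).
\end{equation}

For $z=(\pi,2\mu)$, let $b(\mu)$ be the depth of $\Om_+$ below its centroid. By convexity and evenness, $b=r\sqrt{1+2f_+(-\pi/2)}$. So $b=r+O(r^3)$ and $b'=O(r^3)$. \emph{We define $\mu_*$ as the unique solution of $b(\mu)=\mu$.} Then $\mu_*=r+O(r^3)$, and $\om^{(\pi,2\mu)}$ has an oriented translate if and only if $\mu\ge\mu_*$. In that case let $\om_{\mu,\eps}$ be the translate with centroids $(0,\mu)$ and $(\pi,-\mu)$. It is admissible and centered. It has the symmetries, shape and speed stated in Theorem \ref{thm:small}.

\subsection{Coercivity}
Let $\Theta_*=N*\one_{B_1}$. It equals $(1-|y|^2)/4$ in $B_1$ and $-\frac12\log|y|$ outside.

\begin{lemma}\label{lem:coer}
For $L\ge2$ there are $\eta_L,C_L>0$ with the following property. Let $\|\Theta-\Theta_*\|_{C^1(B_L)}\le\eta_L$ and $0\le f\le1$. Set $\rho=(f-\one_{\{\Theta>0\}})\one_{B_L}$, and assume that $Q:=\int\min\{|\Theta|,\frac1{40}\}|\rho|\le\eta_L$. Then
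\[
\|\rho\|_1^2\le C_LQ,\qquad E_N[\rho]\le\frac23Q+C_L\Big|\int y\rho\,dy\Big|^2 .
\]
\end{lemma}

\begin{proof}
Fix a small $s>0$, and take $\eta_L$ small in terms of $s$ and $L$. Then $\{\Theta>0\}=\{|y|<\varrho(\vartheta)\}$ with $|\varrho-1|<s/2$. On the annulus $\{||y|-1|<s\}$ we have $(\frac12-Cs)\,||y|-\varrho|\le|\Theta|\le\frac1{40}$. Off the annulus, $|\Theta|\ge cs$.

Let $\rho'$ be the restriction of $\rho$ to the annulus, so that $\|\rho-\rho'\|_1\le CQ/s$. Let $g_\pm(\vartheta)=\int(\rho')_\pm(te^{i\vartheta})\,t\,dt$ and $g=g_+-g_-$. On each ray, $\rho\le0$ for $t<\varrho$, $\rho\ge0$ for $t>\varrho$, and $|\rho|\le1$. Hence
\[
Q\ge\Big(\frac14-Cs\Big)\int(g_+^2+g_-^2)\,d\vartheta\ge\Big(\frac14-Cs\Big)\int g^2\,d\vartheta .
\]
This gives $\|\rho\|_1^2\le CQ$. Since $N\in L^2_{\rm loc}$, it also gives $|E_N[\rho]-E_N[\rho']|\le C(s,L)Q^{5/4}$.

Let $k_s(\vartheta-\vartheta')$ be the supremum of $|N(te^{i\vartheta}-t'e^{i\vartheta'})-N(e^{i\vartheta}-e^{i\vartheta'})|$ over $|t-1|,|t'-1|<s$. By dominated convergence, $\|k_s\|_{L^1}\to0$ as $s\to0$. On the unit circle, $N$ has multiplier $1/2|n|$ for $n\ne0$ and annihilates constants. Therefore
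\[
E_N[\rho']\le\frac18\int g^2+C\Big|\int ge^{i\vartheta}d\vartheta\Big|^2+C\|k_s\|_{L^1}Q .
\]
Finally, $|\int ge^{i\vartheta}d\vartheta|\le|\int y\rho|+Cs\sqrt Q+C(s,L)Q$. So the coefficient of $Q$ can be made arbitrarily close to $\frac12$.
\end{proof}

To transfer this to $\cC$, let $\rho_\pm$ be bounded and supported in $B_L$, with integrals $m_\pm$. Taylor's formula gives, uniformly in $z\in\mathcal Z$,
\begin{equation}\label{taylor}
\begin{split}
r^{-4}E\Big[\sum_js_j\rho_j\Big(\frac{\cdot-X_j}r\Big)\Big]={}&E_N[\rho_+]+E_N[\rho_-]+\frac{|\log r|}{4\pi}(m_+^2+m_-^2)-G(z)m_+m_-\\
&-r\nabla G(z)\cdot\int y\,(m_-\rho_+-m_+\rho_-)\,dy+O_L\big(r^2(\|\rho_+\|_1+\|\rho_-\|_1)^2\big).
\end{split}
\end{equation}

\subsection{Proof of Theorem \ref{thm:small}}
It suffices to prove each assertion along a subsequence of any sequence of maximizers with $r\to0$. Here $\mu$ may vary arbitrarily.

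\textbf{Step 1: $\mu\ge\mu_*$.} Then $P\ge A^{3/2}$. Since $4S_1<1$, Lemma \ref{lem:core} applies with $A_1=k=1$. Thus $\Om_j=X_j+rD_j$, where $X_j$ is the centroid, $|D_j|=\pi$, and $D_j\subset B_L$ for an absolute $L\ge2$. By Lemma \ref{lem:stag}, after a change of sign, $z=X_+-X_-=(\pi,h)$ with $0\le h=I(\om)/A\le2\mu$. By maximality and \eqref{incr},
\begin{equation}\label{chain}
E[\om]\ge E[\om_{\mu,\eps}]\ge E[\om^z].
\end{equation}
Place $\om^z$ so that it has the same centroids as $\om$. Applying \eqref{taylor} to both gives $E_N[\one_{D_+}]+E_N[\one_{D_-}]\ge2E_N[\one_{B_1}]-o(1)$. By (R3), every weak limit of $\one_{D_j}$ is $\one_{B_1}$. So $\rho_j=\one_{D_j}-\one_{D(f_j)}\to0$ in $L^1$.

Let $\Theta_j(y)=s_jr^{-2}(G*\om^z-\lambda_j)(X_j+ry)$. By \eqref{resc}, $\Theta_j\to\Theta_*$ in $C^1(B_L)$. The functions $\rho_j$ have zero mass and zero first moments. With $Q=\sum_j\int|\Theta_j||\rho_j|$, Lemma \ref{lem:coer} and \eqref{taylor} give
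\[
E[\om]-E[\om^z]=-r^4Q+E[\om-\om^z]\le-\Big(\frac13-Cr^2\Big)r^4Q .
\]
By \eqref{chain} and \eqref{incr}, $\om=\om^z$ and $h=2\mu$. So $\om$ is a translate of $\om_{\mu,\eps}$. It is oriented because $I(\om)=P$.

\textbf{Step 2: $\mu<\mu_*$.} Suppose $x_2\om\ge0$. By Proposition \ref{prop:nec} and Lemmas \ref{lem:core} and \ref{lem:or}, we again have $\Om_j=X_j+rD_j$ with $D_j\subset B_L$. Now $z=(\pi,2\mu)$ and $W\le r^2/4$. The function
\[
\Theta_j(y)=r^{-2}\big(s_j(\psi-Wx_2)-\gamma_j\big)(X_j+ry)
\]
vanishes on $\partial D_j$. On bounded sets it differs from $r^{-2}\Psi_j(X_j+ry)$ by $O(r)$. As in \eqref{resc}, it equals $N*\one_{D_j}-c_j+o(1)$ in $C^2_{\rm loc}$, with bounded constants $c_j$.

Along a subsequence, $\one_{D_j}\rightharpoonup f$ and $\Theta_j\to\Theta=N*f-c$ in $C^{1,3/4}_{\rm loc}$. We have $f=1$ on $\{\Theta>0\}$ and $f=0$ on $\{\Theta<0\}$. Also $f=-\Delta\Theta=0$ a.e.\ on $\{\Theta=0\}$. So $f=\one_D$ with $D=\{\Theta>0\}$, and symmetrizing the kernel gives
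\[
\|\nabla(\Theta)_+\|_2^2=\int(\Theta)_+=-\frac12\int_Dy\cdot\nabla\Theta=\frac{|D|^2}{8\pi}.
\]
This is equality in (R2); compare the rigidity argument of \cite{GPSY}. Hence $f=\one_{B_1}$ and $\Theta=\Theta_*$.

The zero set of $\Theta_j$ in $B_{2L}$ is therefore a polar graph converging to the unit circle in $C^{1,1/2}$, and $D_j$ is the region it encloses. By the uniqueness in Lemma \ref{lem:ift}, $\om$ is a translate of $\om^{(\pi,2\mu)}$. No such translate is oriented when $\mu<\mu_*$. \qed

\section{Instability}\label{sec:inst}

Fix a small $r$ and $\mu\ge\mu_*$, and let $z^0=(\pi,2\mu)$. Constants may now depend on $r$ and $\mu$, but not on the small parameters $\tau$ and $\delta\le\tau^4$. By symmetry $V_2=0$ when $z_1=\pi$, and by \eqref{V} we have $\partial_{z_1}V_2(z^0)>0$. So on a small closed disc $\mathcal U$ about $z^0$,
\begin{equation}\label{signs}
V_1\ge c,\qquad V_2\le-c(\pi-z_1)\quad\text{if }z_1\le\pi .
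\end{equation}

\subsection{An approximate solution with unequal cores}
Let $Z(z)=-V(z)/A$, and let $f_j^0(z)$ describe the cores of $\om^z$. The function $r^2Z\cdot\partial_zf_j^0$ has mean zero, because the areas are fixed. Let $q_j(\vartheta)$ be its primitive with mean zero. Extend $q_j$ to the disc $\mathcal B_j=X_j+B_{2r}$ as a function of the angle about $X_j$, smoothly cut off near $X_j$.

For $X=(X_+,X_-)$ with $z\in\mathcal U$, Lemma \ref{lem:ift} gives a pair $\om=\om_X$ with centroids $X_j$ and areas $a_+=A$, $a_-=A-\delta$, such that
\[
\psi-\lambda_j-\delta q_j=0\quad\text{on }\partial\Om_j .
\]
Put $V_j=\nabla^\perp\lambda_j$. For $\xi=(\xi_+,\xi_-)$ write $D_\xi=\sum_j\xi_j\cdot\partial_{X_j}$, and similarly $D_V=\sum_jV_j\cdot\partial_{X_j}$.

\begin{lemma}\label{lem:app}
We have $a_jV_j=J[\om]+O(\delta^2)$ and $V_+-V_-=\delta Z+O(\delta^2)$. Under $D_V$, the boundary $\partial\Om_j$ has normal velocity $u\cdot n+O(\delta^2)$.
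\end{lemma}

\begin{proof}
Differentiating the boundary condition along $\partial\Om_j$ gives
\begin{equation}\label{flux}
(u-V_j)\cdot n\,ds=\delta\,r^2Z\cdot\partial_zf^0_j\,d\vartheta .
\end{equation}
Now $J[\om]-a_jV_j=\int_{\partial\Om_j}(x-X_j)(u-V_j)\cdot n\,ds$. Up to $O(\delta^2)$, this is $\delta Z\cdot\partial_z$ of the first moment $\int(x-X_j)$ of the core of $\om^z$, which vanishes identically. This proves the first formula. The second follows from $J[\om]=AV(z)+O(\delta)$. Under $D_V$, the normal velocity times $ds$ is $V_j\cdot n\,ds+r^2(V_+-V_-)\cdot\partial_zf_j\,d\vartheta$. Compare this with \eqref{flux}.
\end{proof}

On $\mathcal B_j$ let $\Theta_j=s_jr^{-2}(\psi-\lambda_j-\delta q_j)$. After rescaling, it is $C^1$ close to $\Theta_*$. Fix a smooth nondecreasing $\chi$ with $\chi(s)=s+\frac1{20}$ for $s\ge-\frac1{40}$ and $\chi(s)=0$ for $s\le-\frac1{10}$. Define
\[
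\Phi=s_jr^2\chi(\Theta_j)\ \text{ on }\mathcal B_j,\qquad\Phi=0\ \text{ elsewhere},\qquad \mathcal N_j=\{\Theta_j>-\tfrac1{40}\}.
\]
Then $\Phi$ vanishes near $\partial\mathcal B_j$. On $\mathcal N_j$ we have $\psi-\Phi=\lambda_j+\delta q_j+\text{const}$. Since $\om\nabla\Phi=r^2\sum_j\nabla(\Theta_j)_+$,
\begin{equation}\label{cas}
\int\om\,w\cdot\nabla\Phi=0\qquad\text{for every bounded divergence free }w .
\end{equation}
The boundaries are $C^4$, and $\partial_X\psi$ is a sum of single layer potentials with $C^1$ densities of mass zero. So $\nabla\psi$, $\partial_X\psi$, $\nabla\Phi$ and $\partial_X\Phi$ are bounded and Lipschitz in $x$, uniformly in $\delta$ and $X$.

\subsection{Control of the solution}
Take $X_+(0)=(0,\mu)$ and $z(0)=(\pi-\tau,2\mu)$, and let $d_0=2\log(1/\tau)$. Let $\beta(0)$ be the indicator of the disc of area $\delta$ with lowest point $(0,\mu+d_0)$. Solve \eqref{euler} with initial value $\om_{X(0)}-\beta(0)$. Its positive and negative parts both have area $A$. Write the solution as $\theta-\beta$, where $\theta=\theta_+-\theta_-$ and each of the three patches is carried by the flow.

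\begin{proposition}\label{prop:drift}
There are $c_1,\eta>0$, independent of $\tau$ and $\delta$, such that at time $c_1/\delta$ the solution has $L^1$ distance at least $\eta$ from every translate of $\om^{z^0}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Setup.} Pass to the frame moving with velocity $-\frac\delta{4\pi}e_1$. There the flow has velocity $K*\theta+w$, where $w=\frac\delta{4\pi}e_1-K*\beta$. Below the support of $\beta$ we have $w=-\nabla^\perp H*\beta$.

Fix $Y\in C_c^\infty(B_{3r};\bbR^2)$ with $Y(x)=x$ on $B_{2r}$. Define $X(t)$ by
\begin{equation}\label{mod}
\int\theta_j(t,x)\,Y(x-X_j(t))\,dx=0 .
\end{equation}
This holds at $t=0$. Put $\om=\om_{X(t)}$, $\rho_j=\theta_j-\om_j$, $\rho=\theta-\om$, $\varphi=G*\rho$ and $v=\nabla^\perp\varphi$. The letters $\psi$ and $u$ still refer to $\om$. Let
\[
Q=-\int\Phi\rho=\sum_j\int\Big(\frac{r^2}{20}-s_j\Phi\Big)\rho_j,\qquad \cL=Q-E[\rho],
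\]
where we used $\int\rho_j=0$. The $j$th weight equals $-r^2\Theta_j$ on $\mathcal N_j$ and is at least $r^2/40$ elsewhere. It has the same sign as $\rho_j$. Hence, for $Q\le1$, and using \eqref{mod} for the last bound,
\begin{equation}\label{Qc}
\int\min\{\dist(x,\partial\Om_j),1\}|\rho_j|\le CQ,\qquad\|\rho_j\|_1\le C\sqrt Q,\qquad\Big|\int_{\mathcal N_j}\rho\Big|+\Big|\int_{\mathcal N_j}(x-X_j)\rho\Big|\le CQ .
\end{equation}
In particular, $\rho_j$ has mass $O(Q)$ outside $\mathcal N_j$.

Let $d(t)$ be the height of the lowest point of $\operatorname{supp}\beta$ above $X_+$. We work on the maximal interval starting at $0$, inside $[0,c_1/\delta]$, on which $X$ is defined and
\begin{equation}\label{boot}
z\in\mathcal U,\qquad Q\le\delta^2,\qquad d\ge d_0-1 .
\end{equation}
There $|v|+|w|\le C\sqrt\delta$ everywhere, and $|w|\le C\delta e^{-d}$ on $X_j+B_{3r}$. Velocities are bounded, so the support of $\rho$ has diameter at most $C/\delta$.

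\textbf{Step 2: Motion of the cores.} We have $\int\theta_j\nabla Y(x-X_j)\,dx=a_j\,\mathrm{Id}+O(Q)$. So \eqref{mod} determines a $C^1$ curve $X$ as long as \eqref{boot} holds. Differentiating it gives
\[
a_j\dot X_j=J[\theta]+O(\delta^2+\delta e^{-d}),\qquad J[\theta]=J[\om]+O(\delta).
\]
With Lemma \ref{lem:app} and $e^{-d}\le C\tau^2$, we obtain
\begin{equation}\label{zdot}
\xi_j:=\dot X_j-V_j=O(\delta),\qquad\dot z=\delta Z(z)+O(\delta\tau^2).
\end{equation}
By \eqref{signs}, $z_1(t)\le\pi-\tau-c\delta t$. Also $|z-z^0|\le\tau+Cc_1$, so $z$ stays in the interior of $\mathcal U$. By \eqref{signs} again, $X_+$ moves down with speed at least $c\tau$. The particles of $\beta$ have vertical speed at most $C(e^{-d}+\sqrt\delta)\le C\tau^2$. Therefore
\begin{equation}\label{d}
d(t)\ge d_0+c\tau t,\qquad\int_0^te^{-d}\le C\tau .
\end{equation}

\textbf{Step 3: $\cL\ge Q/4$.} Let $\rho^0=\sum_js_j\rho_j\one_{\mathcal B_j}$ and $\rho^1=\rho-\rho^0$, so that $\|\rho^1\|_1\le CQ$. Each piece of $\rho^0$ has mass and first moments $O(Q)$. Lemma \ref{lem:coer} with $L=2$ and \eqref{taylor} give
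\[
E[\rho^0]\le\Big(\frac23+C'r^2\Big)Q+CQ^2,
\]
where $C'$ is absolute. Since $H\in L^2$, both $H*\rho^0$ and $H*\rho^1$ are $O(Q^{1/4})$. On the support of $\rho$, the convolutions of $\rho^0$ and $\rho^1$ with $|x_2|$ are $O(\sqrt Q+Q/\delta)$. Hence $|E[\rho]-E[\rho^0]|\le C\sqrt\delta\,Q$, which proves the claim.

\textbf{Step 4: The derivative of $\cL$.} Write
\[
\cL=\int(\psi-\Phi)\theta-E[\theta]+\int\Phi\om-E[\om].
\]
The transport equation gives $\frac d{dt}E[\theta]=\int\theta\,w\cdot\nabla(\psi+\varphi)$. Also $\langle\partial_t\om,\psi\rangle=\int\om\,\partial_t\psi$. Moreover $\langle\partial_t\om,\Phi\rangle=0$, because $\Phi$ is constant on each $\partial\Om_j$ and the areas are fixed. Thus
\[
\dot\cL=\int\rho\,\partial_t(\psi-\Phi)+\int\theta\,(u+v)\cdot\nabla(\psi-\Phi)-\int\theta\,w\cdot\nabla(\Phi+\varphi).
\]
Use \eqref{cas}, $u\cdot\nabla\psi=0$, $v\cdot\nabla\psi=-u\cdot\nabla\varphi$, and $\partial_t=D_V+D_\xi$ on functions of $X$. We find $\dot\cL=I_1+\dots+I_5$, where
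\begin{gather*}
I_1=\int\rho\;G*\big(D_V\om+\operatorname{div}(u\om)\big),\qquad I_2=-\int\rho\,(D_V\Phi+u\cdot\nabla\Phi),\qquad I_3=\int\rho\,D_\xi(\psi-\Phi),\\
I_4=\int\rho\,v\cdot\nabla(\psi-\Phi),\qquad I_5=-\int\theta\,w\cdot\nabla(\Phi+\varphi).
\end{gather*}
We estimate these terms with \eqref{Qc} and $Q\le\delta^2$.

\emph{Estimate of $I_1$.} By Lemma \ref{lem:app}, $D_V\om+\operatorname{div}(u\om)$ is a measure on the core boundaries with mass zero and density $O(\delta^2)$. Its potential is $O(\delta^2)$, so $|I_1|\le C\delta^3$.

\emph{Estimate of $I_2$.} Translation invariance gives $(\partial_{X_+}+\partial_{X_-}+\nabla)\Phi=0$. On $\mathcal B_j$ we also have $(u-V_j-\delta\nabla^\perp q_j)\cdot\nabla\Phi=0$. So on $\mathcal B_j$,
\[
D_V\Phi+u\cdot\nabla\Phi=(V_{-j}-V_j)\cdot\partial_{X_{-j}}\Phi+\delta\,\nabla^\perp q_j\cdot\nabla\Phi .
\]
This function has Lipschitz norm $O(\delta)$. On $\partial\Om_j$ it is $O(\delta^2)$, by Lemma \ref{lem:app} and the constancy of $\Phi$ on the moving boundary. Hence $|I_2|\le C(\delta^2\sqrt Q+\delta Q)\le C\delta^3$.

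\emph{Estimate of $I_3$.} By \eqref{zdot}, $D_\xi(\psi-\Phi)=O(\delta)$ everywhere. On $\mathcal N_j$ it is an affine function of $x-X_j$ with coefficients $O(\delta)$, plus $O(\delta^2)$. So $|I_3|\le C(\delta Q+\delta^2\sqrt Q)\le C\delta^3$.

\emph{Estimate of $I_4$.} Symmetrization gives
\[
I_4=\frac12\iint K(x-y)\cdot\big[\nabla(\psi-\Phi)(x)-\nabla(\psi-\Phi)(y)\big]\rho(x)\rho(y)\,dxdy .
\]
The kernel is bounded. It is $O(\delta)$ when $x,y\in\mathcal N_+\cup\mathcal N_-$, because $V_+-V_-=O(\delta)$. So $|I_4|\le C(\delta Q+Q^{3/2})\le C\delta^3$.

\emph{Estimate of $I_5$.} By \eqref{cas} and $\int_{\mathcal B_j}|\nabla\varphi|\le C\|\rho\|_1$, the discs $\mathcal B_j$ contribute $O(\delta^2e^{-d})$. Outside them $\Phi=0$, the mass of $|\theta|$ is $O(Q)$, and $|w||\nabla\varphi|\le C\delta$. So $|I_5|\le C(\delta^2e^{-d}+\delta^3)$.

\textbf{Step 5: Conclusion.} Since $\cL(0)=0$, Steps 3 and 4 and \eqref{d} give
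\[
Q\le4\cL\le C(c_1+\tau)\delta^2\le\delta^2/2
\]
for small $c_1$ and $\tau$. All three conditions in \eqref{boot} have now been strictly improved, so they hold up to $t=c_1/\delta$. At that time $z\in\mathcal U$ and $z_1\le\pi-cc_1$, and the solution is within $C\delta$ of a translate of $\om^z$ in $L^1$. The distance from $\om^z$ to the translates of $\om^{z^0}$ is continuous in $z$ and positive for $z\ne z^0$. This gives $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inst}}
In the solution above, the small patch starts at height $\mu+d_0$, which is unbounded as $\tau\to0$. We bring it to a bounded height by going back in time.

Fix $\tau$, and let $\psi$, $u$, $V$ now belong to the exact traveling wave $\om^{z(0)}$. Then $V_2<0$, and $V_1\ge cA\tanh\mu$ with $c$ absolute. For $x_2\ge\mu+1$ we have $|u|\le CAe^{\mu-x_2}$ with $C$ absolute. So there is $R_0=R_0(\mu)\ge\mu+1$ such that $|u|\le V_1/2$ on $\{x_2\ge R_0\}$. Take $\tau$ so small that $\mu+d_0>R_0$.

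Let $x(t)$ be the trajectory through $(0,\mu+d_0)$ in the frame of this wave, so that $\dot x=u(x)-V$. While $x_2\ge R_0$,
\[
\frac d{dt}\big(V_1x_2-\psi(x)\big)=|V_2|\,(V_1-u_1)\ge\tfrac12|V_2|V_1>0 .
\]
Since $\psi$ is bounded, $x_2(-t_0)=R_0$ for some finite $t_0>0$, which does not depend on $\delta$.

As $\delta\to0$, the initial value $\om_{X(0)}-\beta(0)$ converges to $\om^{z(0)}$ in $L^1$ and stays bounded. By Yudovich's stability estimate, on $[-t_0,0]$ the flow maps converge uniformly and the vorticities converge in $L^1$. Let $\theta_0$ be the solution at time $-t_0$, translated by $t_0V$. For small $\delta$ it is supported in $\{|x_2|\le R_0+1\}$, and
\[
\|\theta_0-\om_{\mu,\eps}\|_1\le C\tau+o(1)\qquad(\delta\to0).
\]
Choose $\tau$ and then $\delta$ small. By Proposition \ref{prop:drift}, at time $t_0+c_1/\delta$ the solution starting from $\theta_0$ is at distance at least $\eta$ from every translate of $\om_{\mu,\eps}$. Restoring the factor $\eps^{-2}$ proves the theorem with $R_\mu=R_0+1$. \qed

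\end{document}
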